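# The MIMO interference bound by changing one cross link

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jafar and Fakhereddin bounded the sum capacity of the two-user MIMO interference channel by that of a multiple-access channel (MAC) with reduced noise, and deduced a bound on the degrees of freedom (DoF). We derive both bounds from one observation: a receiver that sees both outputs and decodes the messages in order is indifferent to one of the cross matrices. We choose that matrix to make the channel have low rank. The MAC bound then takes three lines. The DoF bound follows, for all antenna numbers and all matrices, from one row operation and Cauchy–Schwarz. That argument uses no entropy, noise reduction or capacity theorem.

## 1. Setting and statements

The channel is

$$
Y_1=AX_1+BX_2+Z_1,\qquad Y_2=CX_1+DX_2+Z_2, \tag{1}
$$

where $X_i\in\mathbb C^{M_i}$ and $Y_i\in\mathbb C^{N_i}$. The noises are $\mathcal{CN}(0,I)$, independent across time and receivers. The matrices are fixed and known. In the notation of [1], $(A,B,C,D)=(H^{(1)},Z^{(1)},Z^{(2)},H^{(2)})$.

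A code of length $n$ has independent uniform messages $W_i\in\{1,\dots,m_i\}$, codewords $X_i=x_i(W_i)$, and decoders $g_i$ with error probabilities $\varepsilon_i=\Pr[g_i(Y_i)\ne W_i]$. Matrices act on blocks symbol by symbol, and logarithms are natural. Let $C_\Sigma(\rho)$ be the sum capacity under $\mathbb E\|X_i\|^2\le n\rho$, and put

$$\eta=\limsup_{\rho\to\infty}C_\Sigma(\rho)/\log\rho .$$

We write $\|B\|$ for the largest singular value and $B^+$ for the Moore–Penrose inverse.

The main theorem of [1] assumes $N_1\ge M_2$ and full-rank matrices, so that $B$ has full column rank. We prove it for each individual code.

**Theorem 1 (MAC bound).** *Let $B$ have full column rank, and put*

$$
P=B(B^\dagger B)^{-1}B^\dagger,\qquad 
\alpha=\frac1{\max(\|B\|^2,\|D\|^2)},\qquad 
K'=I-P+\alpha BB^\dagger .
$$

*For every code for (1), both messages can be decoded with error probability at most $\varepsilon_1+\varepsilon_2$ from*

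$$
Y=AX_1+BX_2+Z,\qquad Z\sim\mathcal{CN}(0,K').
$$

*Hence, under any input constraints, the capacity region of (1) lies in that of this MAC. In particular, its sum capacity is at most that of the MAC.*

**Theorem 2 (degrees of freedom).** *For all $A,B,C,D$,*

$$
\eta\le d:=\min\{M_1+M_2,\ N_1+N_2,\ N_1+M_2-\operatorname{rank}B,\ N_2+M_1-\operatorname{rank}C\}.
$$

*For every $(B,C)$ and almost every $(A,D)$, we have $C_\Sigma(\rho)=d\log\rho+O(1)$ as $\rho\to\infty$.*

For full-rank $B$ and $C$,

$$
d=\min\{M_1+M_2,\ N_1+N_2,\ \max(M_2,N_1),\ \max(M_1,N_2)\}. \tag{2}
$$

Thus Theorem 2 contains Corollary 1 of [1]. It also contains the inner bound of [1] and the tightness conjectured there (see Section 6).

## 2. Previous proofs and what is new

The capacity and DoF statements above are known. The MAC bound is from [1], formula (2) is from [2], and the rank-deficient formula is from [3]. I know of three routes to the upper bounds.

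1. **The original proof** [1], reused in [4]. It splits the noise into three parts and removes one. A genie then deletes the link $C$. The proof diagonalizes $D$, zero-forces $B$, and compares the resulting parallel channels. The DoF bound also needs the converse for the MAC, and extra receive antennas when $N_1<M_2$.

2. **Strong-interference simulation.** Shang, Chen, Kramer and Poor [5, Sec. II-B], following Sato [6], treat the case $D=LB$ with $\|L\|\le1$. Receiver 1 decodes and subtracts its own signal, multiplies by $L$, and adds $CX_1$ and noise. Preceded by noise reduction and whitening, this also proves Theorem 1, and it is the shortest existing route to that theorem that I know. The passage to DoF is as in route 1.

3. **Entropy proofs** [7, 8, 9, 10]. These use Fano's inequality, side information, and Gaussian maximization of conditional entropy, and then evaluate conditional covariances. The shortest I know is [10, Sec. IV-B]. They reach the DoF bound through finite-SNR bounds different from Theorem 1.

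**What is new** is the proof. We replace $C$ by $DB^+A$, which block-triangularizes the channel matrix after one row operation.

- Theorem 1 becomes a single substitution into a short lemma. There is no noise splitting, whitening, diagonalization or chain of intermediate channels.
- The DoF bound becomes the rank of one matrix. Its proof needs neither Theorem 1 nor any result of information theory, and it has no cases.
- The same proof shows that the success probability decays exponentially above the rate bound. It also covers feedback, relays and cooperation.

For Theorem 1, the mechanism is still that one receiver imitates another, and the saving over route 2 is a shorter argument. For the DoF bound, the main tools of all three routes are removed.

**Credit for the ingredients.** Imitating a receiver and exploiting the freedom in the joint law of the noises go back to Sato [6]. The freedom in $C$ is implicit in Kramer's scalar genie bound [11], and Tuninetti [12] notes that her sum-rate bound allows arbitrary gains below the diagonal. Successive reconstruction of outputs appears in [13]. The counting step in Section 5 is a standard change of measure, as in [14]. Section 6 is ordinary zero forcing, with generic direct links handled as in [15].

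## 3. One cross link is free

**Lemma.** *Fix a code for (1), and let $C'$ be any $N_2\times M_1$ matrix. Suppose an observer sees*

$$
Y_1'=AX_1+BX_2+Z_1',\qquad Y_2'=C'X_1+DX_2+Z_2' .
$$

*The pair $(Z_1',Z_2')$ is i.i.d. in time and independent of the messages, with $Z_i'\sim\mathcal{CN}(0,K_i)$ and $K_i\preceq I$. The two noises may depend on each other. Then the observer can decode both messages with error probability at most $\varepsilon_1+\varepsilon_2$.*

*Proof.* The observer can add independent Gaussian noise of covariance $I-K_i$, so assume $K_i=I$. Decode by

$$
\hat W_1=g_1(Y_1'),\qquad 
\hat W_2=g_2\big(Y_2'+(C-C')\,x_1(\hat W_1)\big). \tag{3}
$$

This succeeds exactly when $g_1$ is correct on $Y_1'$ and $g_2$ is correct on $Y_2'+(C-C')X_1$. Given the messages, these two signals have the laws of $Y_1$ and $Y_2$ respectively. The union bound finishes the proof. ∎

Fixing a suitable value of the added noise makes the decoder deterministic without increasing its average error.

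In both applications we take

$$
L=DB^+,\qquad C'=LA .
$$

## 4. Proof of Theorem 1

Here $B^+=(B^\dagger B)^{-1}B^\dagger$, so $LB=D$ and $L(I-P)=0$. Thus $LY=C'X_1+DX_2+LZ$. By the definition of $\alpha$,

$$
\operatorname{Cov}(Z)=(I-P)+P(\alpha BB^\dagger)P\preceq I,\qquad 
\operatorname{Cov}(LZ)=\alpha DD^\dagger\preceq I .
$$

Apply the Lemma to the pair $(Y,LY)$. ∎

## 5. Proof of the upper bound in Theorem 2

Now the four matrices are arbitrary, and we leave the noises unchanged. Consider

$$
Y'=H'\begin{pmatrix}X_1\\X_2\end{pmatrix}+\begin{pmatrix}Z_1\\Z_2\end{pmatrix},
\qquad 
H'=\begin{pmatrix}A&B\\LA&D\end{pmatrix}.
$$

Decoder (3) succeeds on $Y'$ exactly when both receivers succeed in (1).

**Rank.** Subtracting $L$ times the first block row of $H'$ from the second gives

$$
\begin{pmatrix}A&B\\0&D(I-B^+B)\end{pmatrix}.
$$

Since $I-B^+B$ is the projection onto $\ker B$,

$$
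r:=\operatorname{rank}H'\le N_1+M_2-\operatorname{rank}B. \tag{4}
$$

The size of $H'$ also gives $r\le\min(M_1+M_2,N_1+N_2)$.

It remains to see that a point-to-point channel of rank $r$ has at most $r$ degrees of freedom. This is classical, but we prove it directly.

**Counting.** Over $n$ channel uses, the noiseless part $s$ of $Y'$ lies in a fixed subspace $V$ of dimension $rn$. Let $\varphi$ be the density of the noise block. Let $q$ be the centered complex Gaussian density with covariance $(1+\rho)I$ on $V$ and $I$ on $V^\perp$. Write $y_V$ for the orthogonal projection of $y$ onto $V$. The triangle inequality and Cauchy–Schwarz give

$$
\|y_V\|^2\le(1+\rho)\big(\|y_V-s\|^2+\|s\|^2/\rho\big).
$$

Therefore, for every $y$ and every $s\in V$,

$$
\frac{\varphi(y-s)}{q(y)}
=(1+\rho)^{rn}\exp\Big(\frac{\|y_V\|^2}{1+\rho}-\|y_V-s\|^2\Big)
\le(1+\rho)^{rn}e^{\|s\|^2/\rho}. \tag{5}
$$

Put $c=\|H'\|^2$. Let $E_\tau$ be the event $\|X_1\|^2+\|X_2\|^2\le\tau n\rho$, on which $\|s\|^2/\rho\le\tau cn$. The $m_1m_2$ decoding regions of (3) are disjoint, so their $q$-measures sum to at most 1. Apply (5) on each region, integrate, and average over the messages:

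$$
\Pr[\text{both receivers are correct, and }E_\tau]\le
\frac{(1+\rho)^{rn}\,e^{\tau cn}}{m_1m_2}. \tag{6}
$$

For $\tau=4$, Markov's inequality shows that the left side is at least $\tfrac12-\varepsilon_1-\varepsilon_2$. Taking logarithms along any sequence of codes with vanishing error gives

$$
C_\Sigma(\rho)\le r\log(1+\rho)+4c .
$$

Use the bounds on $r$, and repeat with the users exchanged. This gives $C_\Sigma(\rho)\le d\log\rho+O(1)$. ∎

If every codeword satisfies $\|x_i\|^2\le n\rho$, then $E_2$ is certain. In that case (6) shows that the probability that both receivers are correct decays exponentially at every sum rate above $r\log(1+\rho)+2c$.

## 6. Proof of the lower bound in Theorem 2

We use one outside result, Shannon's theorem: a scalar complex Gaussian channel with power $p$ and noise variance $\sigma^2$ supports every rate below $\log(1+p/\sigma^2)$.

The number $\min(M_1,N_1)+\min(M_2,N_2)$ is one of $M_1+M_2$, $N_1+N_2$, $N_1+M_2$ and $N_2+M_1$, so it is at least $d$. Write $d=d_1+d_2$ with integers $0\le d_i\le\min(M_i,N_i)$. A user with $d_i=0$ stays silent.

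Choose an $M_2\times d_2$ matrix $V_2$ with orthonormal columns, as many of them as possible in $\ker B$. Then

$$
\operatorname{rank}(BV_2)\le\max(0,\ d_2-M_2+\operatorname{rank}B)\le N_1-d_1 .
$$

So some $N_1\times d_1$ matrix $U_1$ with orthonormal columns satisfies $U_1^\dagger BV_2=0$. In the same way, choose $V_1$ and $U_2$ with $U_2^\dagger CV_1=0$.

These choices do not involve $A$ or $D$. The polynomial $A\mapsto\det(U_1^\dagger AV_1)$ equals 1 at $A=U_1V_1^\dagger$, so it is nonzero almost everywhere. The same holds for $D\mapsto\det(U_2^\dagger DV_2)$.

Transmit $X_i=V_iS_i$, and apply $(U_1^\dagger AV_1)^{-1}U_1^\dagger$ and $(U_2^\dagger DV_2)^{-1}U_2^\dagger$ at the two receivers. This produces $d$ interference-free scalar Gaussian channels whose noise variances do not depend on $\rho$. Coding separately on each, with power $\rho/d_i$ per stream of user $i$, achieves $d\log\rho-O(1)$. ∎

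To compare with [1, Sec. V-A], number the links so that $M_1$ or $N_1$ is the largest antenna count. Then (2) reduces to

$$
d=\begin{cases}
N_1+\max\{0,\min(M_2-N_1,\,N_2)\}&\text{if $M_1$ is largest},\\[2pt]
M_1+\max\{0,\min(M_2,\,N_2-M_1)\}&\text{if $N_1$ is largest},
\end{cases}
$$

which is the inner bound stated there.

## 7. The same proof with cooperation

This section is not needed for Theorems 1 and 2. The paper [1] asks whether cooperation over the wireless medium can increase the DoF. Huang and Jafar [9] showed that it cannot for generic matrices. Their key bound [9, Theorem 9 and Corollary 10] is proved by a long entropy calculation. Section 5 gives it with almost no change.

Consider $k$ full-duplex nodes: the four terminals and any relays. Each hears a fixed linear combination of all inputs plus independent $\mathcal{CN}(0,I)$ noise. Each sends, with average power at most $\rho$, a function of its own past outputs and its own message, if it has one. As before, $B$ is the matrix from transmitter 2 to receiver 1.

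**Proposition.** *In this network, $\eta\le N_1+M_2-\operatorname{rank}B$. The same holds with the users exchanged.*

*Proof.* Let $X_2$ be the input of transmitter 2, and stack all other inputs into $X_1$. Let $Y_1$ be the output of receiver 1, and stack all other outputs into $Y_2$. Then (1) holds with the same $B$ and larger $A,C,D$. Define $Y'$ as in Section 5. The rank bound (4) is unchanged.

Now $X_1(t)$ is a function of $W_1$ and the outputs before time $t$. After correctly decoding $W_1$ from $Y_1'=Y_1$, the observer can compute $X_1(t)$ and

$$Y_2(t)=Y_2'(t)+(C-C')X_1(t)$$

for $t=1,\dots,n$ in turn. It then applies receiver 2's decoder. So it succeeds whenever both receivers do.

Given the message pair $w$, the same recursion determines both inputs at time $t$ from the past of $Y'$. By the chain rule for densities, $Y'$ has conditional density $\varphi(y-s(w,y))$, where $s(w,y)\in V$ is the noiseless signal. Inequality (5) is pointwise, so (6) still holds. Take $\tau=2k$ and conclude as before. ∎
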